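\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}}{\mbox{\,$\Box$}\par\medskip}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Um}{\mathbf{U}}
\newcommand{\Vm}{\mathbf{V}}
\newcommand{\Sm}{\mathbf{\Sigma}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\har}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\sinr}{\mathrm{SINR}}

\title{The Worst-Case Gain of Dirty Paper Coding\\ over Linear Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

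\begin{abstract}
For a Gaussian broadcast channel with $M$ transmit antennas and $K$
receivers, we show that the supremum of the ratio of the sum capacity
to the sum rate of optimal linear precoding is exactly
$1+\frac12+\cdots+\frac{1}{\min(M,K)}$. This settles a conjecture of
Jindal and Goldsmith, whose bound on the ratio was $\min(M,K)$. The
upper bound is obtained by driving transmit powers to zero, one at a
time, until the remaining streams can be separated by zero-forcing.
For single-antenna receivers, we also show that the worst-case ratio
is asymptotic to $\log\min\{M,K,\log\snr\}$, and that rate splitting
with any number of Gaussian layers does not change this asymptote.
\end{abstract}

\noindent{\em Index terms:} Broadcast channel, dirty paper coding,
linear precoding, power control, rate splitting, user selection.

\section{Introduction}

A base station with several antennas can serve several users at once,
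provided that it controls the interference among them. Dirty paper
coding \cite{costa} does this optimally, but it is hard to implement.
Practical systems instead add up linearly precoded signals, and let
each receiver treat what is not meant for it as noise. It is therefore
important to know how much of the capacity this choice can cost.

The sum capacity of the multiple-antenna Gaussian broadcast channel
was found by Caire and Shamai \cite{caire} for two single-antenna
receivers, and in general in \cite{vjg,vt,yu}. It is the value of a
concave power allocation problem. The best sum rate of linear
precoding has no comparable description, since the powers appear in
the denominators of the signal to interference plus noise ratios
(SINRs) and the problem is not concave.

Jindal and Goldsmith \cite{jg} proved that, with $M$ transmit antennas
and $K$ receivers, the sum capacity is at most $\min(M,K)$ times the
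rate of time division. The same bound then holds for linear precoding,
which includes time division. They left the true gain over linear
precoding as an open problem, and conjectured that it is bounded by a
constant smaller than $M$, uniformly in the number of receivers, the
channel and the power. To our knowledge, $\min(M,K)$ has remained the
best bound valid for all channels.

Much more is known in limiting regimes. Under independent Rayleigh
fading, linear precoding is asymptotically optimal as the number of
users grows \cite{yoo,sharif}. Lee and Jindal \cite{lee} computed its
additive loss at high signal to noise ratio (SNR). Using
ill-conditioned channels, Li, Yang and Shamai \cite{lys} showed that
the additive loss is not uniformly bounded, even for two users. They
also showed that rate splitting \cite{mao} makes it bounded for two
users, but not for three. Worst-case ratios between other pairs of
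strategies, in interference networks, were studied in
\cite{chan1,chan2}.

One step of our proof parallels the work of Kaya and Ulukus \cite{ku} on the
cooperative multiple access channel. There, the non-concave part of
the sum rate is a ratio whose numerator and denominator are affine in
each power. Such a ratio is optimized at a corner, where some powers
vanish, and the problem that remains is concave. We apply this
argument to a ratio of sums of determinants. The same sums arise in
volume sampling \cite{drvw,dr,ab}. The selection inequality that
results (Proposition~\ref{select}) is essentially the one used by
Nikolov, Singh and Tantipongpipat \cite{nst} for experimental design,
and we do not claim it as new. Our contribution is its link to the sum
capacity, together with the matching converses.

In this paper, we prove that the worst-case gain of dirty paper coding
over linear precoding equals $\har_{\min(M,K)}$, where
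$\har_n=1+\frac12+\cdots+\frac1n$, for any numbers of receive
antennas. The conjecture of \cite{jg} therefore holds for every
$M\geq2$, although no constant works for all $M$. We show that
zero-forcing to suitably selected streams always attains a fraction
$1/\har_M$ of the sum capacity, and that the selection takes
polynomial time. We then show that the gain grows at most like
$\log\log\snr$, however many antennas there are. Finally, we construct
channels on which these bounds are attained to first order even
against arbitrary Gaussian rate splitting.

\section{System Model}

Receiver $k$ has $N_k\geq1$ antennas and observes
\begin{equation}
\mathbf{Y}_k=\Hm_k\mathbf{X}+\mathbf{Z}_k,\qquad k=1,\ldots,K,
\end{equation}
where $\mathbf{Z}_k\sim\mathcal{CN}(0,\Id)$ and
$E\|\mathbf{X}\|^2\leq P$, with $P>0$. The matrices
$\Hm_k\in\mathbb{C}^{N_k\times M}$ are known at all nodes and are not
all zero. Logarithms are natural, $\|\cdot\|$ is the Euclidean or
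operator norm, and $\snr=P\max_k\|\Hm_k\|^2$. The sum capacity is
\cite{vjg,vt}
\begin{equation}\label{cap}
C=\max\Big\{\log\det\Big(\Id+\sum_k\Hm_k^\dag\Sm_k\Hm_k\Big):\;
\Sm_k\succeq0,\;\sum_k\tr\Sm_k\leq P\Big\}.
\end{equation}

In {\em linear precoding}, $\mathbf{X}$ is the sum of $K$ independent
signals with distributions $\mathcal{CN}(0,\Qm_k)$, and receiver $k$
decodes only the $k$th. This uses power $\sum_k\tr\Qm_k$ and gives the
sum rate
\begin{equation}\label{lin}
\sum_k\log\frac{\det\big(\Id+\sum_i\Hm_k\Qm_i\Hm_k^\dag\big)}
{\det\big(\Id+\sum_{i\neq k}\Hm_k\Qm_i\Hm_k^\dag\big)}.
\end{equation}
Let $R_L$ be the supremum of (\ref{lin}), where we allow time sharing
among finitely many precoders with average power at most $P$. Our
achievability results for this model do not use time sharing, and our
converses allow it, so the conclusions hold under either convention.

A {\em stream} $s$ consists of a receiver $k$ and a unit vector
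$\vv_s\in\mathbb{C}^{N_k}$. Its output $\vv_s^\dag\mathbf{Y}_k$ has
the channel row $\gv_s=\vv_s^\dag\Hm_k$ and unit noise variance. If
independent $\mathcal{CN}(0,1)$ symbols $\xi_s$ are sent along beams
$\bv_s$, then
\begin{equation}\label{down}
\sinr_s=\frac{|\gv_s\bv_s|^2}{1+\sum_{t\neq s}|\gv_s\bv_t|^2}.
\end{equation}
By independence, the sum of $I(\xi_s;\vv_s^\dag\mathbf{Y}_k)$ over the
streams of receiver $k$ is at most the $k$th term of (\ref{lin}).
Hence $\sum_s\log(1+\sinr_s)\leq R_L$ whenever
$\sum_s\|\bv_s\|^2\leq P$.

We will use uplink-downlink duality \cite{vt} in the following form.
For any powers $p_s\geq0$, there are beams of total power at most
$\sum_sp_s$ for which (\ref{down}) equals
\begin{equation}\label{up}
p_s\gv_s\Big(\Id+\sum_{t\neq s}p_t\gv_t^\dag\gv_t\Big)^{-1}\gv_s^\dag
\end{equation}
for every $s$. This is the SINR of the best linear receiver in the
reversed channel. Conversely, the SINRs of any set of beams are
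matched or exceeded by (\ref{up}) with the same total power.

For a set $S$ of streams, let $\mathbf{F}_S$ have rows $\gv_s$,
$s\in S$, and let $\Gm_S=\mathbf{F}_S\mathbf{F}_S^\dag$. If $\Gm_S$ is
nonsingular, the {\em zero-forcing} input
$\mathbf{X}=\sqrt{\sigma}\,\mathbf{F}_S^\dag\Gm_S^{-1}\boldsymbol{\xi}$
gives each stream the SINR $\sigma$ and uses power
$\sigma\tr\Gm_S^{-1}$. We define
\begin{equation}\label{zf}
R_Z=\sup_S\;|S|\log\Big(1+\frac{P}{\tr\Gm_S^{-1}}\Big),
\end{equation}
so that $0<R_Z\leq R_L\leq C$. We wish to determine how large $C/R_L$
can be.

\section{Structure of the Sum Capacity and the Linear Policies}

The solution of (\ref{cap}) may spread its power over more than $M$
streams, some of them almost parallel, so it cannot be used directly
for zero-forcing. We begin by showing that it can be reduced to any
prescribed number $m$ of streams, up to its rank, with an explicit
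guarantee on the SINR.

\begin{proposition}\label{select}
Let finitely many streams have powers $p_s>0$ with $\sum_sp_s\leq P$.
Let $\mathbf{A}=\sum_sp_s\gv_s^\dag\gv_s$ have rank $r$, and write
$\det(\Id+x\mathbf{A})=\sum_{m=0}^re_mx^m$. Then, for each
$m=1,\ldots,r$, there is a set $S$ of $m$ streams such that $\Gm_S$ is
nonsingular and
\begin{equation}\label{sigma}
\frac{P}{\tr\Gm_S^{-1}}\;\geq\;\sigma_m:=\frac{e_m}{e_{m-1}}.
\end{equation}
It can be found with polynomially many arithmetic operations.
\end{proposition}

\begin{Proof}
Put $p_S=\prod_{s\in S}p_s$ and $\Delta_S=\det\Gm_S\geq0$, with
$p_\emptyset=\Delta_\emptyset=1$. Let $\Gm$ be the Gram matrix of all
the streams. Expanding
$\det(\Id+x\mathbf{A})=\det(\Id+x\,\mathrm{diag}(p_s)\Gm)$ in
principal minors gives
\begin{equation}\label{em}
e_m=\sum_{|S|=m}p_S\Delta_S,
\end{equation}
which is positive for $m\leq r$. Let
$c_S=\sum_{s\in S}\Delta_{S\setminus s}$. By Cramer's rule,
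$\tr\Gm_S^{-1}=c_S/\Delta_S$ when $\Delta_S>0$. Consider
\begin{equation}
B=\frac{\sum_{|S|=m}p_Sc_S}{\sum_{|S|=m}p_S\Delta_S}.
\end{equation}
Its numerator equals
\begin{equation}
\sum_{|T|=m-1}p_T\Delta_T\sum_{s\notin T}p_s\;\leq\;Pe_{m-1},
\end{equation}
and therefore $B\leq P/\sigma_m$.

As a function of a single power,
$B=(\Phi_0+p_s\Phi_1)/(\Psi_0+p_s\Psi_1)$, with non-negative
coefficients that do not involve $p_s$. It is thus monotone in $p_s$,
and at least one of the following holds:
\begin{enumerate}
\item $\Psi_0>0$ and $\Phi_0/\Psi_0\leq B$. We then {\em drop} stream
$s$, that is, we retain in both sums only the sets that do not contain
$s$.
\item $\Psi_1>0$ and $\Phi_1/\Psi_1\leq B$. We then {\em keep} stream
$s$, that is, we retain only the sets that contain $s$.
\end{enumerate}
The new ratio has the same form in the other powers, so we may repeat
the step. After every stream has been treated, a single set $S$
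remains. It has $|S|=m$, $\Delta_S>0$ and
$c_S/\Delta_S\leq P/\sigma_m$, which is (\ref{sigma}).

To evaluate the ratios, suppose that $i$ streams have been kept. Let
$\mathbf{D}$ be diagonal, with entry $zp_s$ for a kept stream, $0$ for
a dropped stream, and $p_s$ otherwise. Since
$\det(\Gm_S+y\Id)=\Delta_S+c_Sy+O(y^2)$, the current denominator and
numerator are the coefficients of $x^mz^i$ and $x^mz^iy$ in
$\det(\Id+x\mathbf{D}(\Gm+y\Id))$. These are obtained by polynomial
interpolation in three variables.
\end{Proof}

Once $S$ is chosen and the interference is nulled, no power appears in
a denominator, and what is left is the concave waterfilling problem.
We will not even need its solution, because equal SINRs suffice. The
reason is that the guaranteed SINRs $\sigma_1,\ldots,\sigma_r$
determine the sum capacity completely.

\begin{corollary}\label{upper}
For every channel and every power, with $n=\min(M,\sum_kN_k)$,
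\begin{align}
C&\leq\har_n\,R_Z,\label{mainup}\\
C&\leq\big(3+\log^+(3\log(1+\snr))\big)R_Z,\label{snrup}
\end{align}
where $\log^+x=\max(0,\log x)$.
\end{corollary}

\begin{Proof}
Take the optimal $\Sm_k$ in (\ref{cap}). Use their positive
eigenvalues as the powers $p_s$, and the corresponding eigenvectors as
the $\vv_s$. Then $\mathbf{A}=\sum_k\Hm_k^\dag\Sm_k\Hm_k$ has rank
$r\leq n$. Since $e_m=\sigma_1\cdots\sigma_m$,
\begin{equation}\label{chain}
C=\log(1+\sigma_1+\sigma_1\sigma_2+\cdots+\sigma_1\cdots\sigma_r)
\leq\sum_{m=1}^r\log(1+\sigma_m).
\end{equation}
Proposition~\ref{select} and (\ref{zf}) give
\begin{equation}\label{each}
\log(1+\sigma_m)\leq R_Z/m,
\end{equation}
and (\ref{mainup}) follows.

For (\ref{snrup}), put $\ell=\log(1+\snr)$,
$m_0=\lfloor3R_Z\rfloor$, $x=\min(R_Z,1/3)$, and $\sigma_m=0$ for
$m>r$. No stream can have an SINR above $\snr$, so
$\log(1+\sigma_m)\leq\ell$ for all $m$. For $m>m_0$, (\ref{each})
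gives $\sigma_m\leq e^x-1<1$. The equality in (\ref{chain}) then
yields
\begin{equation}
e^C\leq\prod_{m\leq m_0}(1+\sigma_m)\cdot\sum_{i\geq0}(e^x-1)^i,
\end{equation}
and hence
\begin{equation}
C\leq\int_0^{3R_Z}\min\Big(\ell,\frac{R_Z}{u}\Big)du-\log(2-e^x).
\end{equation}
The integral is at most $R_Z(1+\log^+(3\ell))$. The function
$-\log(2-e^x)$ is convex, vanishes at $0$, and is less than $2/3$ at
$x=1/3$. It is therefore at most $2x\leq2R_Z$.
\end{Proof}

The proof is an algorithm: solve the concave problem (\ref{cap}),
apply Proposition~\ref{select} for each $m$, and use the best of the
resulting sets. Since $R_L\leq C$, this approximates the non-concave
linear precoding problem within the factor $\har_n$, up to the
accuracy with which (\ref{cap}) is solved.

When there are few receivers with many antennas each, a better bound
comes from switching off whole users. The elimination step below is a
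familiar source of harmonic numbers, for instance in pricing
\cite{bbm}.

\begin{proposition}\label{users}
For every channel and every power, $C\leq\har_KR_L$.
\end{proposition}

\begin{Proof}
Fix the optimal $\Sm_k$. For a set $T$ of receivers, let
$\Om_T=\Id+\sum_{k\in T}\Hm_k^\dag\Sm_k\Hm_k$ and
$f(T)=\log\det\Om_T$. Given $T$, factor $\Sm_k=\Vm_k\Vm_k^\dag$ for
$k\in T$. After multiplying $\Vm_k$ on the right by a unitary matrix,
we may assume that $\Vm_k^\dag\Hm_k\Om_T^{-1}\Hm_k^\dag\Vm_k$ is
diagonal. Write the nonzero columns of $\Vm_k$ as $\sqrt{p_s}\,\vv_s$,
with unit $\vv_s$. This defines streams of total power at most $P$,
and the corresponding diagonal entries are
$t_s=p_s\gv_s\Om_T^{-1}\gv_s^\dag$.

By the matrix inversion lemma, the SINR (\ref{up}) satisfies
$1+\sinr_s=1/(1-t_s)$. Also,
\begin{equation}
f(T)-f(T\setminus k)
=-\log\det\big(\Id-\Vm_k^\dag\Hm_k\Om_T^{-1}\Hm_k^\dag\Vm_k\big)
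=-\sum_{s\text{ of receiver }k}\log(1-t_s).
\end{equation}
Duality therefore gives
$\sum_{k\in T}[f(T)-f(T\setminus k)]\leq R_L$. Thus some receiver can
be removed from $T$ while lowering $f$ by at most $R_L/|T|$. We start
from $f(\{1,\ldots,K\})=C$ and repeat until we reach
$f(\emptyset)=0$.
\end{Proof}

\section{Gain Maximization via Ill-Conditioned Channels}

We now show that the harmonic number cannot be improved. Throughout
the constructions, $P=1$, there are $n$ transmit antennas and $n$
single-antenna receivers, and the channel $\hv_k$ of receiver $k$ is
the $k$th row of
\begin{equation}\label{family}
\Um\,\mathrm{diag}(\sqrt{\lambda_1},\ldots,\sqrt{\lambda_n}),
\qquad\lambda_1\geq\cdots\geq\lambda_n\geq1,
\end{equation}
for a nonsingular $\Um$. Such a channel embeds in any system with
$\min(M,K)\geq n$, by setting the remaining gains to zero. Equal
powers in (\ref{cap}) give
\begin{equation}\label{caplow}
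C\geq\sum_{j=1}^n\log\lambda_j+\log\frac{|\det\Um|^2}{n^n}.
\end{equation}
Let $\Um_{T,j}$ denote the submatrix of $\Um$ formed by the rows in
$T$ and the first $j$ columns. The property we exploit is that a
signal which is weak at many receivers must be weak at all of them.

\begin{proposition}\label{leak}
Let $\|\Um\|\leq\beta$, let $0<\delta\leq1\leq\beta$, and put
$\kappa=8\beta^4/\delta^2$. Let $T$ be a set of receivers and
$0\leq j<n$. If $j\geq1$, assume that
$\|\Um_{T,j}\xv\|\geq\delta\|\xv\|$ for all $\xv\in\mathbb{C}^j$.
Then, for every $\Qm\succeq0$ and every $k$,
\begin{equation}\label{leakeq}
\hv_k\Qm\hv_k^\dag\leq\kappa\Big(\sum_{i\in T}\hv_i\Qm\hv_i^\dag
+\lambda_{j+1}\tr\Qm\Big).
\end{equation}
\end{proposition}

\begin{Proof}
Both sides are linear in $\Qm$, so we may take $\Qm=\xv\xv^\dag$.
Split the vector $(\sqrt{\lambda_i}\,x_i)_i$ as $\vv'+\vv''$, where
$\vv'$ carries the first $j$ coordinates and $\vv''$ the others. Then
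$\|\vv''\|^2\leq\lambda_{j+1}\|\xv\|^2$. With
$y=(\sum_{i\in T}|\hv_i\xv|^2)^{1/2}$, the assumption gives
$\delta\|\vv'\|\leq y+\beta\|\vv''\|$. Hence
\begin{equation}
|\hv_k\xv|\leq\beta(\|\vv'\|+\|\vv''\|)
\leq\frac{2\beta^2}{\delta}(y+\|\vv''\|),
\end{equation}
and squaring gives (\ref{leakeq}).
\end{Proof}

Roughly, then, linear precoding to $m$ users gives each of them the
rate $\log\lambda_m$, while dirty paper coding collects all the terms
$\log\lambda_j$. The worst channel is the one for which every $m$ is
equally good. This leads to our main result.

\begin{proposition}\label{main}
For all $M$, $K$ and $N_1,\ldots,N_K$,
\begin{equation}
\sup_{\Hm_1,\ldots,\Hm_K,\,P}\;\frac{C}{R_L}=\har_{\min(M,K)}.
\end{equation}
For single-antenna receivers, the supremum of $C/R_Z$ has the same
value.
\end{proposition}

\begin{Proof}
The upper bounds are Corollary~\ref{upper} and
Proposition~\ref{users}. For the lower bound, let $n=\min(M,K)$,
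$U_{kj}=k^{j-1}$ and $\lambda_j=\gamma^{1/j}$, with $\gamma>1$. Every
$\Um_{T,j}$ with $|T|=j\geq1$ is a nonsingular Vandermonde matrix.
Hence (\ref{leakeq}) holds whenever $|T|=j<n$, with a constant
$\kappa$ that depends only on $n$.

Consider any precoder, and let $P'$ be its power. Put
$q_{ik}=\hv_i\Qm_k\hv_i^\dag$ and $w_i=1+\sum_{k\neq i}q_{ik}$, so
that the sum rate is $\sum_k\log(1+q_{kk}/w_k)$. Relabel the receivers
so that $w_1\leq\cdots\leq w_n$. For $k\leq l$, applying
(\ref{leakeq}) to $\Qm_k$ with $T=\{1,\ldots,l\}\setminus k$ gives
\begin{equation}\label{own}
q_{kk}\leq\kappa(nw_l+\lambda_lP').
\end{equation}
Let $m$ be the largest index with $w_m\leq\lambda_m$, or $m=0$ if
there is none. There are two kinds of receivers:
\begin{enumerate}
\item $k\leq m$. Taking $l=m$ in (\ref{own}) and using $w_k\geq1$, we
get $q_{kk}/w_k\leq\kappa(n+P')\lambda_m$.
\item $k>m$. Here $\lambda_k<w_k$, so taking $l=k$ gives
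$q_{kk}/w_k\leq\kappa(n+P')$.
\end{enumerate}
Since $m\log\lambda_m=\log\gamma$ for $m\geq1$, the sum rate is at
most $\log\gamma+n\log(1+\kappa(n+P'))$. This bound is concave and
increasing in $P'$, so even with time sharing,
\begin{equation}
R_L\leq\log\gamma+n\log(1+\kappa(n+1)).
\end{equation}
By (\ref{caplow}), $C\geq\har_n\log\gamma+\log(|\det\Um|^2/n^n)$. We
let $\gamma\to\infty$.
\end{Proof}

Because the upper bound holds at every channel state and every power,
it can be averaged over any fading distribution under any power
control policy. It also extends to individual power constraints, on
both the downlink and the uplink.

\begin{corollary}
Let time sharing be allowed.
\begin{enumerate}
\item The bound $C\leq\har_{\min(M,K)}R_L$ remains true if each
transmit antenna $i$ has its own average power constraint $P_i>0$.
\item In the multiple access channel
$\mathbf{Y}=\sum_k\Hm_k^\dag\mathbf{X}_k+\mathbf{Z}$, with
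$\mathbf{Z}\sim\mathcal{CN}(0,\Id)$ and an average power constraint
for each user, a zero-forcing receiver attains a fraction $1/\har_M$
of the sum capacity. For $K\geq M$, no larger fraction can be
guaranteed by linear receivers with Gaussian inputs.
\end{enumerate}
\end{corollary}

\begin{Proof}
For the first part, $R_L$ is a finite, concave, non-decreasing
function of the vector of antenna powers. Let $\boldsymbol{\mu}\geq0$
be a supergradient at $(P_1,\ldots,P_M)$, and let $\eta>0$. Relax the
constraints on the powers $P_i'$ to the single constraint
$\sum_i(\mu_i+\eta)P_i'\leq\sum_i(\mu_i+\eta)P_i$. This implies
$\sum_i\mu_i(P'_i-P_i)\leq\eta\sum_iP_i$, so $R_L$ increases by at
most $\eta\sum_iP_i$, while $C$ does not decrease. After rescaling the
inputs, the relaxed constraint is a total power constraint. We apply
Proposition~\ref{main} and let $\eta\to0$.

For the second part, the sum capacity is (\ref{cap}) with a separate
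constraint on each $\tr\Sm_k$. Form streams from the optimal $\Sm_k$
as in Corollary~\ref{upper}, and fix $m\leq r$. Activate each set $S$
of $m$ streams for the fraction $p_S\Delta_S/e_m$ of the time; these
fractions sum to one by (\ref{em}). While $S$ is active, send stream
$s\in S$ along $\vv_s$ with power
$\sigma_m\Delta_{S\setminus s}/\Delta_S=\sigma_m(\Gm_S^{-1})_{ss}$.
The zero-forcing receiver has noise variance $(\Gm_S^{-1})_{ss}$ on
this stream, so the sum rate is $m\log(1+\sigma_m)$. The average power
of stream $s$ is at most
\begin{equation}
\frac{\sigma_m}{e_m}\sum_{|S|=m,\;S\ni s}p_S\Delta_{S\setminus s}
\leq\frac{\sigma_m}{e_m}\,p_s\,e_{m-1}=p_s,
\end{equation}
so every user meets its constraint, and (\ref{chain}) gives the
fraction $1/\har_M$. For tightness, take the channel in the proof of
Proposition~\ref{main}, with power $1/n$ per user. The bound
(\ref{caplow}) still holds, and by duality linear receivers attain at
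most $R_L$.
\end{Proof}

\subsection{Rate Splitting at Finite SNR: An Example}

The preceding construction lets the SNR grow without bound, and does
not allow the receivers to decode interference. We now give a channel
that deals with both points. All receivers in this subsection have one
antenna.

In {\em rate splitting} \cite{mao,lys}, the input is a sum of finitely
many independent layers. Layer $s$ has distribution
$\mathcal{CN}(0,\Qm_s)$ and rate $r_s$, and is decoded by a nonempty
set $D_s$ of receivers. Put $q_{ks}=\hv_k\Qm_s\hv_k^\dag$ and
$w_k=1+\sum_{s:\,k\notin D_s}q_{ks}$. Joint decoding at receiver $k$
requires
\begin{equation}\label{rs}
\sum_{s\in\mathcal{A}}r_s\leq
\log\Big(1+\frac{1}{w_k}\sum_{s\in\mathcal{A}}q_{ks}\Big)
\quad\text{for all }\mathcal{A}\subseteq\{s:k\in D_s\}.
\end{equation}
Let $R_S$ be the supremum of $\sum_sr_s$, again with time sharing and
average power at most $P$. This class contains linear precoding, as
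well as superposition coding with successive decoding in any order.

\begin{proposition}\label{split}
Let $d=\min\{M,K,\log(1+\rho)\}\geq3$, and take suprema over all
channels with single-antenna receivers and $\snr\leq\rho$. For an
absolute constant $c$,
\begin{equation}
\log d-3\log\log d-c\;\leq\;\sup\frac{C}{R_S}\;\leq\;
\sup\frac{C}{R_L}\;\leq\;\sup\frac{C}{R_Z}\;\leq\;\log d+4.1 .
\end{equation}
\end{proposition}

\begin{Proof}
The last inequality follows from Corollary~\ref{upper}, and the middle
ones from $R_Z\leq R_L\leq R_S$. For the first we may assume that $d$
is large. In (\ref{family}), choose
\begin{gather}
n=\Big\lfloor\frac{d}{2\log d}\Big\rfloor,\qquad
\epsilon=\frac1{\log n},\qquad J=\lceil\epsilon^{-2}\rceil,\nonumber\\
\log\gamma=n\log^3n,\qquad\lambda_j=\gamma^{1/\max(j,J)}.
\end{gather}
Then $2/\epsilon\leq J\leq n$.

\medskip\noindent{\em Choice of $\Um$.} Define $\delta$ by
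$\delta^{2\epsilon}=1/(576n^3)$. We need a matrix with
\begin{enumerate}
\item[(a)] $\|\Um\|\leq2n$;
\item[(b)] $|\det\Um|^2\geq(8n)^{-n}$;
\item[(c)] $\|\Um_{T,j}\xv\|\geq\delta\|\xv\|$ for all $\xv$, whenever
$j=\lfloor(1-\epsilon)|T|\rfloor\geq1$.
\end{enumerate}
Property (c) is of the kind studied for erasure-robust frames
\cite{fm}, and follows from a standard net argument. Draw the entries
independently from $\mathcal{CN}(0,1)$. The squared Frobenius norm has
mean $n^2$, so (a) fails with probability at most $1/4$. By
Gram--Schmidt orthogonalization, $|\det\Um|^2$ is a product of $n$
gamma variables with shapes $1,\ldots,n$. Their densities are at most
one, so (b) fails with probability at most $1/8$.

The unit sphere of $\mathbb{C}^j$ has a $\delta/(2n)$-net with at most
$(6n/\delta)^{2j}$ points. If (a) holds and (c) fails for a set $T$ of
size $t$, then some net point $\xv$ has $\|\Um_{T,j}\xv\|<2\delta$.
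For fixed $T$ and $\xv$, this event has probability at most
$(4\delta^2)^t$. Since $t-j\geq\epsilon t$, the total probability is
at most
\begin{equation}
\sum_{t=1}^n n^t(6n/\delta)^{2j}(4\delta^2)^t
\leq\sum_{t\geq1}(144n^3\delta^{2\epsilon})^t=\frac13 .
\end{equation}
As $\frac14+\frac18+\frac13<1$, a suitable $\Um$ exists. By (a),
$\snr\leq4n^2\gamma^{1/J}$, so $\log(1+\snr)\leq2n\log n\leq d$, and
the channel is admissible. Proposition~\ref{leak} gives, for every
nonempty $T$,
\begin{align}
q_{ks}&\leq\kappa\Big(\sum_{i\in T}q_{is}
+\gamma^{1/((1-\epsilon)|T|)}\tr\Qm_s\Big),\label{l1}\\
q_{ks}&\leq\kappa\,\gamma^{1/J}\tr\Qm_s,\label{l2}
\end{align}
where $\log\kappa=O(\log^2n)$. The second line is the case
$T=\emptyset$, $j=0$.

\medskip\noindent{\em A threshold for the noise levels.} Fix a rate
splitting scheme of power $P'$, and order the receivers so that
$w_1\leq\cdots\leq w_n$. Put $w_0=1$ and
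$\theta_i=\gamma^{1/((1-\epsilon)^2i)}$ for $i\geq1$. Let $m$ be the
largest index in $\{1,\ldots,n\}$ with $w_m\leq\theta_m$, or $m=0$ if
there is none, and let $\theta=\max(w_m,\theta_{m+1})$. Then
\begin{equation}\label{thr}
w_i\leq\theta\;\;(i\leq m),\qquad w_i\geq\theta\;\;(i>m),\qquad
m\log\theta\leq\frac{\log\gamma}{(1-\epsilon)^2}.
\end{equation}
Let $T_s=\{1,\ldots,m\}\setminus D_s$. Call layer $s$ {\em narrow} if
$m+1<2/\epsilon$ or $|T_s|\geq(1-\epsilon)(m+1)$, and {\em wide}
otherwise.

\medskip\noindent{\em Narrow layers.} We claim that, for every $k$,
\begin{equation}\label{narrow}
\sum_{s\text{ narrow}}q_{ks}\leq\kappa(n+P')\theta.
\end{equation}
If $m+1<2/\epsilon$, then $\theta\geq\theta_{m+1}\geq\gamma^{1/J}$,
and the claim follows from (\ref{l2}). Otherwise, we apply (\ref{l1})
to each narrow layer with $T=T_s$. The power of $\gamma$ there is at
most $\theta_{m+1}\leq\theta$, and
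$\sum_s\sum_{i\in T_s}q_{is}\leq\sum_{i\leq m}w_i\leq n\theta$. This
proves (\ref{narrow}). Every layer is decoded by some receiver, so
(\ref{rs}) and (\ref{thr}) give
\begin{align}
\sum_{s\text{ narrow}}r_s
&\leq\sum_k\log\Big(1+\frac{\kappa(n+P')\theta}{w_k}\Big)\nonumber\\
&\leq\frac{\log\gamma}{(1-\epsilon)^2}+n\log(1+\kappa(n+P')).
\label{rn}
\end{align}

\medskip\noindent{\em Wide layers.} A wide layer is decoded by more
than $\epsilon(m+1)-1\geq\epsilon(m+1)/2$ of the first $m$ receivers.
By (\ref{rs}) and (\ref{l2}), each of these receivers decodes a total
rate of at most $\log(1+\kappa\gamma^{1/J}P')$. Summing over the first
$m$ receivers, we obtain
\begin{equation}\label{rw}
\sum_{s\text{ wide}}r_s\leq\frac2\epsilon\log(1+\kappa\gamma^{1/J}P')
\leq2\epsilon\log\gamma+n\log(1+\kappa P').
\end{equation}

\medskip\noindent{\em Comparison with the capacity.} The bounds
(\ref{rn}) and (\ref{rw}) are concave and increasing in $P'$, so they
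hold under time sharing with $P'=1$. Since
$n\log^2n=\epsilon\log\gamma$, they give
$R_S\leq(1+O(\epsilon))\log\gamma$. By (\ref{caplow}) and (b),
\begin{equation}
C\geq(\har_n-\har_J)\log\gamma-n\log(8n^2)
\geq(\log n-2\log\log n-O(1))\log\gamma.
\end{equation}
As $\epsilon\log n=1$, the ratio is at least
$\log n-2\log\log n-O(1)$. Finally,
$\log n\geq\log d-\log\log d-O(1)$.
\end{Proof}

Thus decoding interference, although it helps on particular channels,
has the same worst-case loss as zero-forcing to first order.

\section{Numerical Results}

For $\min(M,K)=2$, $4$, $8$ and $64$, the worst-case gains are $1.5$,
$2.08$, $2.72$ and $4.74$, in place of the earlier bounds $2$, $4$,
$8$ and $64$.

To see how the worst case is approached, we evaluate a two-user
example in closed form. Let $P=1$, $\hv_{1}=(\sqrt a,\sqrt b)$,
$\hv_{2}=(\sqrt a,-\sqrt b)$ and $g=a+b$. For dual powers with
$p_1+p_2=1$, put $x=p_1p_2\in[0,1/4]$. The determinant in (\ref{cap})
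is $1+g+4abx$, so $C=\log((1+a)(1+b))$. By (\ref{up}), the linear sum
rate is
\begin{equation}
\log\frac{(1+g+4abx)^2}{1+g+g^2x}.
\end{equation}
The fraction is convex in $x$, so the best linear rate without time
sharing, denoted by $R_L^0$, is attained at $x=0$ or $x=1/4$. Also,
$R_Z=\max\{\log(1+g),\,2\log(1+2ab/g)\}$.

Table~\ref{tab} lists these values for $a=4b^2$, where serving one
user and serving two are about equally good. The gain climbs slowly
toward $\har_2=1.5$, and zero-forcing becomes as good as the optimal
precoder along the way.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|ccc|c}
$b$ & SNR (dB) & $C$ & $R_L^0$ & $R_Z$ & $C/R_L^0$\\ \hline
1 & 7 & 2.30 & 2.10 & 1.91 & 1.10\\
10 & 26 & 8.39 & 6.13 & 6.04 & 1.37\\
100 & 46 & 15.21 & 10.61 & 10.60 & 1.43\\
1000 & 66 & 22.11 & 15.20 & 15.20 & 1.45
\end{tabular}
\caption{Sum rates, in nats, for the two-user example.}\label{tab}
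\end{table}

\section{Conclusions}

We have determined the worst-case sum rate gain of dirty paper coding
over linear precoding: it is the harmonic number $\har_{\min(M,K)}$.
The upper bound starts from the capacity-achieving powers and switches
streams or users off one at a time. The lower bound uses channels on
which every number of active users gives about the same linear rate.
For single-antenna receivers, the worst-case gain is
$(1+o(1))\log\min\{M,K,\log\snr\}$ over zero-forcing, optimal linear
precoding and rate splitting alike. Our upper bounds carry over to any
larger class of transmission schemes. Our lower bounds are proved for
circularly symmetric Gaussian codebooks, precoded symbol by symbol,
with time sharing. They do not cover improper signaling, precoding
across symbols, or structured codebooks.

\end{document}
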